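\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\DA}{\mathcal D(A)}
\newcommand{\At}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Ob}{\mathcal O}
\DeclareMathOperator{\vol}{vol}

\title{Accuracy of a Spectrally-Filtered Ensemble Kalman Filter\\
with One More Member than the Number of\\
Nonnegative Lyapunov Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove, for the two-dimensional Navier--Stokes equations at any Grashof
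number, that the ensemble transform Kalman filter is accurate as soon as the
number of its members exceeds the number of nonnegative Lyapunov exponents
of the observed flow. Accuracy means that the error is of the order of the
observational noise, in probability and on average over time. The filter
uses any fixed multiplicative inflation and small random perturbations of
its members, and every correction lies in the span of the ensemble. The
observations are spectrally filtered interpolants, for example of point
values. Neither hyperbolicity nor a good initial guess is assumed, and the
ensemble size does not depend on the number of observations.
\end{abstract}

\section{Introduction}\label{intro}
An ensemble Kalman filter estimates the state of a dynamical system by
running $m$ copies of the model and correcting them, whenever data arrive,
within the affine space that they span \cite{Evensen,Bishop,Hunt}. In weather
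forecasting $m$ is smaller by many orders of magnitude than both the
dimension of the state and the number of observations. The method is also
used to reconstruct turbulent flows, see for example \cite{Fossella}. The
accepted explanation of its success goes back to Trevisan and Uboldi
\cite{Trevisan}: the ensemble aligns itself with the unstable and neutral
directions of the dynamics, and errors in the other directions decay without
help. This leads to the conjecture that
\begin{equation}\label{rule}
 m\ \ge\ 1+\#\{\hbox{nonnegative Lyapunov exponents}\}
\end{equation}
members suffice when the observational noise is small. Numerical evidence
appears in Ng, McLaughlin, Entekhabi and Ahanin \cite{Ng} and in Bocquet and
Carrassi \cite{BC}; see also Takeda and Miyoshi \cite{TM}, who count only the
positive exponents. In this paper we prove that (\ref{rule}) is sufficient for
the two-dimensional Navier--Stokes equations.

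For linear models the collapse of the Kalman covariance onto the unstable and
neutral directions was proved in \cite{Gurumoorthy,Bocquet}. The closest
nonlinear result known to us is that of Gonz\'alez-Tokman and Hunt \cite{GH}.
It treats finite-dimensional hyperbolic systems and an ensemble that is well
initialized near the true state. Hyperbolicity is not available for chaotic
fluid flows. For these, accuracy theorems have been obtained by Kelly, Law
and Stuart \cite{KLS}, Biswas and Branicki \cite{BB} and Sanz-Alonso and
Waniorek \cite{SW}; see also Takeda and Sakajo \cite{TS}. In those theorems
the covariance that enters the gain is nondegenerate on the whole observed
space, because a positive operator is added to it or because there are more
members than observations. The gain studied here has rank at most $m-1$.
Even boundedness is an issue for ensemble filters with partial observations,
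as the example of Kelly, Majda and Tong \cite{KMT} shows.

Our starting point is an idea of Celik, Olson and Titi \cite{COT}, who extended
the direct insertion method of \cite{HOT} to general interpolants. They
observed that if the interpolant is followed by a suitable spectral
projection, then one forecast step makes the part of an error that is missed
by the observations small. We use this to keep the ensemble filter bounded,
to control errors by their observed parts, and to recover the solution after
the filter has lost it.

Consider the incompressible Navier--Stokes equations on $\Omega=[0,2\pi]^2$
with periodic boundary conditions. Let $H$ be the space of divergence-free
$L^2$ vector fields with zero mean and norm $|\cdot|$, let $\mathcal P$ be the
orthogonal projection of $L^2$ onto $H$, and let $A=-\Delta$ be the Stokes
operator with domain $\DA=H\cap H^2$. With $B(u,v)=\mathcal P(u\cdot\nabla v)$
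the equations read
\begin{equation}\label{nse}
 \frac{dU}{dt}+\nu AU+B(U,U)=f,
\end{equation}
where $\nu>0$ and $f\in H$ is independent of time. Fix the time $\delta>0$
between observations and let $\Psi\colon H\to H$ be the time-$\delta$ solution
map. The global attractor $\At$ is compact in $H$ and bounded in $\DA$, and
$\Psi$ is a homeomorphism of $\At$; see \cite{CF,Temam}. Put
$$
 \rho=\nu^{-1}|f|+2\sup_{U\in\At}|AU|
 \qquad\hbox{and}\qquad
 R=\frac{3\rho+2}{1-e^{-\nu\delta}}.
$$
The reference solution is $U_n=\Psi^n(U_0)$ with $U_0\in\At$. Given an ergodic
$\Psi$-invariant probability measure $\mu$ on $\At$, we write
$\chi_1\ge\chi_2\ge\cdots$ for the Lyapunov exponents of $\Psi$, repeated
according to multiplicity. Condition (\ref{rule}) says exactly that $\chi_m<0$.

The observations are those of Azouani, Olson and Titi \cite{AOT}.
\begin{definition}\label{interp}
A linear operator $I_h\colon\DA\to L^2$ is an {\it interpolant observable\/}
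of resolution $h\in(0,1]$, with constant $c_1$, if
$$
 \|v-I_hv\|_{L^2}^2\le c_1h^2\big(|A^{1/2}v|^2+h^2|Av|^2\big)
 \qquad\hbox{for all}\qquad v\in\DA.
$$
\end{definition}
\noindent
This covers both types of interpolant in \cite{AOT,COT}, in particular local
averages and point values. For $\lambda\ge1$ let $P_\lambda$ be the projection
onto the Fourier modes with $|k|^2\le\lambda$ and let
$Q_\lambda=I-P_\lambda$. As in \cite{COT}, set
$$
 J=P_\lambda\mathcal PI_h\qquad\hbox{and}\qquad E=I-J.
$$
The measurement at step $n$ is $JU_n+r\eta_n$. Here $r>0$ is the noise level,
and the $\eta_n$ are random vectors in $P_\lambda H$ with $\EE|\eta_n|$ bounded
uniformly in $n$ and $r$. They may be Gaussian, and they may be biased or
correlated in time. To discard gross errors we take as datum $y_n$ the point
nearest to $JU_n+r\eta_n$ in the ball $\{y\in P_\lambda H:|y|\le\rho\}$.

Let $m\ge2$ and $d=m-1$, and identify $\R^d$ isometrically with
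$\{c\in\R^m:\sum c_i=0\}$. An ensemble $u^1,\dots,u^m\in H$ is determined by its
mean $\bar u$ and its anomaly operator $X\colon\R^d\to H$, where
$$
 \bar u=\frac1m\sum_iu^i\qquad\hbox{and}\qquad
 Xc=\frac1{r\sqrt d}\sum_ic_iu^i.
$$
The sample covariance is $r^2XX^*$, and $|u^i-\bar u|\le r\sqrt d\,\|X\|$.
Throughout, $\|\cdot\|$ is the operator norm.

\begin{definition}\label{algorithm}
Let $\alpha>1$ and $\sigma>0$. Let $\Xi_n\colon\R^d\to P_\lambda H$ be
independent matrices with independent standard Gaussian entries, independent
of the sequence $(\eta_n)$. Start from any ensemble with $|\bar u_0|\le R$ and
$\|X_0\|\le2$; for instance, all members may be zero. The {\it
spectrally-filtered ensemble transform Kalman filter\/} alternates the forecast
\begin{equation}\label{forecast}
 \hat u_n=\frac1m\sum_i\Psi(u^i_{n-1}),\qquad
 W_nc=\frac1{r\sqrt d}\sum_ic_i\Psi(u^i_{n-1}),\qquad
 \hat X_n=\alpha(W_n+\sigma\Xi_n)
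\end{equation}
with the analysis
\begin{gather}
 Y_n=J\hat X_n,\qquad T_n=(I+Y_n^*Y_n)^{-1/2},\qquad
 X_n=\hat X_nT_n,\qquad K_n=\hat X_nT_n^2Y_n^*,\label{analysis}\\
 \bar u_n=\hat u_n+K_n(y_n-J\hat u_n).\notag
\end{gather}
\end{definition}

This is the filter of \cite{Bishop,Hunt} with observation operator $J$ and
observation covariance $r^2I$. The factor $\alpha$ is the usual multiplicative
inflation and may be as close to one as we like. The term $\sigma\Xi_n$ gives
the members centered random perturbations of order $\sigma r$, which do not
raise the rank of $K_n$ above $m-1$. Some such perturbation is needed, since
without it equal members stay equal and ignore the data. Our main result is

\begin{theorem}\label{main}
For every $\delta>0$ and $\alpha>1$ there are $\lambda$ and $h_0>0$, depending
only on $\delta$, $\alpha$, $c_1$, $f$ and $\nu$, such that the following holds
for every interpolant observable with $h\le h_0$. Let $\mu$ be an ergodic
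$\Psi$-invariant probability measure on $\At$ and let $m\ge2$ satisfy
$\chi_m<0$. Then there is $\sigma_0>0$ such that for every
$\sigma\in(0,\sigma_0]$ and $\mu$-almost every $U_0$,
\begin{equation}\label{accuracy}
 \lim_{\beta\to\infty}\ \limsup_{r\to0}\ \limsup_{n\to\infty}\
 \frac1n\sum_{j=1}^n\PP\Big(\max_i|u^i_j-U_j|>\beta r\Big)=0.
\end{equation}
\end{theorem}

The members remain in a fixed ball, so (\ref{accuracy}) implies that the
time-averaged mean square error tends to zero with $r$. Constantin, Foias and
Temam \cite{CFT} proved that $\chi_1+\dots+\chi_m<0$ when
$m\ge c\,{\rm Gr}^{2/3}(1+\log{\rm Gr})^{1/3}$, where ${\rm Gr}=|f|/\nu^2\ge1$
is the Grashof number and $c$ is an absolute constant. That many members
therefore suffice for every $\mu$, however many sensors are used.

Section \ref{prelim} fixes $\lambda$ and $h_0$, estimates the analysis step and
collects the results that we quote. Section \ref{linear} proves stability of
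the filter linearized about the reference solution, and Section
\ref{nonlinear} deduces Theorem \ref{main}. We close with remarks on the
ensemble size and on what remains unproved.

\section{Preliminaries}\label{prelim}
The smallest eigenvalue of $A$ is one, so $|v|\le|A^{1/2}v|\le|Av|$. The energy
inequality gives
\begin{equation}\label{dissip}
 |\Psi(u)|\le e^{-\nu\delta}|u|+\rho\qquad\hbox{for all}\qquad u\in H.
\end{equation}
We also need the following standard smoothing property; see Appendix \ref{app}.

\begin{proposition}\label{smooth}
The map $\Psi\colon H\to\DA$ is twice continuously differentiable. There is
$M\ge1$, depending only on $\delta$, $f$ and $\nu$, such that $|A\Psi(u)|$,
$\|AD\Psi(u)\|$ and $\|AD^2\Psi(u)\|$ are at most $M$ whenever $|u|\le R+1$.
\end{proposition}

The next estimate is a variant of Proposition 2.1 in \cite{COT}.

\begin{proposition}\label{Ebound}
With $\varepsilon=\lambda^{-1}+(2c_1)^{1/2}h\lambda$ we have
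$$
 |Ev|\le\varepsilon|Av|\quad\hbox{for}\quad v\in\DA
 \qquad\hbox{and}\qquad
 |Ev|\le\varepsilon|v|\quad\hbox{for}\quad v\in P_\lambda H.
$$
\end{proposition}
\begin{proof}
Write $Ev=Q_\lambda v+P_\lambda\mathcal P(v-I_hv)$. The two terms are bounded by
$\lambda^{-1}|Av|$ and $(2c_1)^{1/2}h|Av|$. If $v\in P_\lambda H$, the first
vanishes and $|Av|\le\lambda|v|$.
\end{proof}

Our only requirements on the resolution are
\begin{equation}\label{resolution}
 224\,\alpha M^2\varepsilon\le1
 \qquad\hbox{and}\qquad
 \sup_{u\in\At}\|D\Psi(u)Q_\lambda\|\le\frac1{2\alpha}.
\end{equation}
The operators $D\Psi(u)$ with $u\in\At$ are compact on $H$ and form a compact
set in the operator norm. Hence the second condition holds for all large
$\lambda$. Choose such a $\lambda\ge448\alpha M^2$, and then $h_0$ so small that
the first condition holds for $h\le h_0$. From now on (\ref{resolution}) is in
force and $J$, $\mu$ and $m$ are fixed. In particular $|Jv|\le2|Av|$. Thus
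$|JU_n|\le\rho$, and so
\begin{equation}\label{data}
 |y_n-JU_n|\le r|\eta_n|.
\end{equation}

The spectral filter controls the analysis step regardless of the size of the
random perturbation.

\begin{lemma}\label{step}
Let $\hat X=\alpha(W+Z)$, where $W\colon\R^d\to\DA$ satisfies $\|AW\|\le3M$ and
$Z\colon\R^d\to P_\lambda H$ is any linear map. Define $Y$, $T$, $X$ and $K$ as
in (\ref{analysis}). Then $\|X\|\le2$, $\|K\|\le2$, and for $v\in\DA$
\begin{equation}\label{gain}
 |(I-KJ)v|\le|(I+YY^*)^{-1}Jv|+\frac3{16M}|Av|\le3|Av|.
\end{equation}
\end{lemma}
\begin{proof}
Proposition \ref{Ebound} and the bound $\alpha|Zc|\le|\hat Xc|+3\alpha M|c|$ give
$$
 |E\hat Xc|\le\alpha\varepsilon\big(3M|c|+|Zc|\big)
 \le\varepsilon\big(6\alpha M|c|+|Yc|+|E\hat Xc|\big).
$$
Absorb the last term and replace $c$ by $Tc$. Since $\|T\|\le1$ and
$\|YT\|\le1$, we obtain
$$
 \|EX\|\le14\alpha M\varepsilon\le\frac1{16M}.
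$$
Now $X=YT+EX$ and $K=X(YT)^*$. Therefore $\|X\|\le2$, $\|K\|\le2$ and
$\|EK\|\le1/(16M)$. On $P_\lambda H$ we have $I-JK=I-YT^2Y^*=(I+YY^*)^{-1}$, so
$$
 (I-KJ)v=(I+YY^*)^{-1}Jv+Ev-EKJv.
$$
This proves (\ref{gain}).
\end{proof}

We shall use several times that $T$, $T^{-1}$, $X$ and $K$ are Lipschitz
functions of $\hat X$ on bounded sets of operators from $\R^d$ to $\DA$.

For $u\in\At$ write $U_n=\Psi^n(u)$ and
$$
 L_n=D\Psi(U_{n-1}),\qquad L_{n,j}=L_n\cdots L_{j+1},\qquad L_{n,n}=I.
$$
The operators $L_n$ are compact, and they are injective by backward uniqueness
\cite{CF,Temam}. Let $s_1\ge s_2\ge\cdots$ denote singular values. We use the
multiplicative ergodic theorem of Ruelle \cite{Ruelle} and Ma\~n\'e \cite{Mane}
in the following form, see also Lian and Lu \cite{LL}.

\begin{theorem}\label{met}
For every real $a$ the number $p=\#\{i:\chi_i>a\}$ is finite. For $\mu$-almost
every $u$ there is a splitting $H=H^+_a(u)\oplus H^-_a(u)$ into closed
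subspaces, measurable in $u$, with $\dim H_a^+(u)=p$,
$L_1H^+_a(u)=H^+_a(U_1)$ and $L_1H^-_a(u)\subset H^-_a(U_1)$. Moreover,
$$
 \lim_{n\to\infty}\frac1n\log s_i\big(L_{n,0}|_{H^+_a(u)}\big)=\chi_i
 \quad(i\le p),\qquad
 \limsup_{n\to\infty}\frac1n\log\big\|L_{n,0}|_{H^-_a(u)}\big\|\le a,
$$
and the projection onto $H_a^+(U_n)$ along $H_a^-(U_n)$ has norm at most
$e^{o(n)}$.
\end{theorem}

The second quoted result is a special case of Theorem 8 of Carbery and Wright
\cite{CW}. Write $\log^\pm x=\max(0,\pm\log x)$.

\begin{theorem}\label{cw}
There is an absolute constant $c$ with the following property. If $\pi\ge0$ is
a polynomial of degree at most $2k$ in finitely many independent standard
Gaussian variables and $\EE\pi\ge1$, then $\PP(\pi\le t)\le ck\,t^{1/(2k)}$ for
$t>0$. Consequently $\EE(\log^-\pi)^2\le\kappa_k^2$, where $\kappa_k$ depends
only on $k$.
\end{theorem}

It is essential below that $\kappa_k$ does not depend on the number of
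variables. The polynomials will be the determinants appearing in

\begin{lemma}\label{detlemma}
Let $k\le d$. Let $B$, $D$, $S$ and $\Gamma$ be real matrices of sizes
$k\times d$, $k\times n$, $d\times d$ and $k\times k$. Suppose $\Gamma$ is
symmetric and nonnegative and all singular values of $S$ are at least one. If
$\Xi$ is an $n\times d$ standard Gaussian matrix, then
$$
 \EE\det\big((B+D\Xi S)(B+D\Xi S)^*+\Gamma\big)\ge\det(BB^*+DD^*+\Gamma).
$$
\end{lemma}
\begin{proof}
By the singular value decomposition and the rotation invariance of $\Xi$, we
may assume that $S$ is diagonal with entries $t_j\ge1$. By the Cauchy--Binet
formula, the left side is the sum of the mean squares of the $k\times k$ minors
of $[B+D\Xi S,\ \Gamma^{1/2}]$. Each minor is affine in each entry of $\Xi$, so
its mean square is the sum of the squares of its coefficients.

The right side is the sum of the squares of the $k\times k$ minors of
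$[B,\ D,\ \Gamma^{1/2}]$. Take one of them, with column sets $a$, $b$ and $c$ in
the three blocks. Since $|a|+|b|\le d$, we can choose
$b'\subset\{1,\dots,d\}\setminus a$ with $|b'|=|b|$. In the minor of
$[B+D\Xi S,\ \Gamma^{1/2}]$ with column sets $a\cup b'$ and $c$, the coefficient
of $\prod_i\Xi_{b_ib_i'}$ is $\pm\prod_it_{b'_i}$ times the given minor. The
column sets and the monomial together determine $(a,b,c)$, so no coefficient
is used twice.
\end{proof}

\section{Linearized Ensemble Dynamics}\label{linear}
We first study the filter that results when the ensemble is infinitesimally
close to the reference solution. Given $u\in\At$, $\|X_0\|\le2$ and
$0\le\sigma\le1$, the {\it tangent filter\/} is defined by
$$
 \hat X_n=\alpha(L_nX_{n-1}+\sigma\Xi_n)
$$
together with (\ref{analysis}). Lemma \ref{step} applies at every step, so
$\|X_n\|\le2$. Errors are propagated by
$$
 G_N=(I-K_NJ)L_N\cdots(I-K_1J)L_1,\qquad\hbox{and}\qquad\|G_N\|\le(3M)^N.
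$$
Define
$$
 g_N(u)=\sup_{\|X_0\|\le2}\EE\log\big(\alpha^{-N}+\|G_N\|\big).
$$
As a supremum of continuous functions, $g_N$ is measurable. The aim of this
section is

\begin{theorem}\label{tangent}
For every $\gamma>0$ there is $\sigma_0\in(0,1]$ such that for
$0<\sigma\le\sigma_0$ and $\mu$-almost every $u$,
$$
 \limsup_{N\to\infty}\frac{g_N(u)}N\le\max(\chi_m,-\log\alpha)+\gamma.
$$
\end{theorem}

We do not try to locate the span of the ensemble. We follow instead the
information gained at step $n$, namely
$$
 \iota_n=-\log\det T_n=\tfrac12\log\det(I+Y_n^*Y_n),
$$
which satisfies $0\le\iota_n\le{\rm const}\,(1+\|\Xi_n\|)$. Put
$$
 \Theta_j=\sum_{i=1}^j\max(\chi_i+\log\alpha,\,0).
$$
Lemma \ref{upper} shows that the information and the growth of the inflated
error together have rate at most about $\Theta_m$. Lemma \ref{lower} shows that
the information alone has rate at least about $\Theta_{m-1}$.

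Both proofs compare with the case $\sigma=0$, which is deterministic. By the
Lipschitz property noted after Lemma \ref{step}, for each fixed $j$ the
operators $T_j^{\pm1}$, $X_j$, $K_j$ and $G_j$ converge in probability as
$\sigma\to0$ to their values at $\sigma=0$, uniformly in $u$ and $X_0$.

\begin{lemma}\label{upper}
Given $\gamma>0$, for all small $\sigma$ and $\mu$-almost every $u$,
$$
 \limsup_{N\to\infty}\frac1N\sup_{\|X_0\|\le2}
 \EE\Big[\log\big(1+\alpha^N\|G_N\|\big)+\sum_{n=1}^N\iota_n\Big]
 \le\Theta_m+\gamma.
$$
\end{lemma}
\begin{proof}
For $\ell\ge1$ define $\Ob\colon H\to(P_\lambda H)^\ell$ and $\omega_\ell$ by
$$
 \Ob v=(\alpha^jJL_{j,0}v)_{j=1}^\ell\qquad\hbox{and}\qquad
 \omega_\ell(u)=\sum_{i=1}^m\log^+s_i(\Ob).
$$
Suppose first that $\sigma=0$. We verify the classical equivalence of the
Kalman recursion with a least squares problem. Let
$$
 R_j=T_1\cdots T_j,\qquad H_j=\alpha^jJL_{j,0}X_0,\qquad
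 S_j=I+\sum_{i\le j}H_i^*H_i,
$$
with $R_0=S_0=I$. Then $X_j=\alpha^jL_{j,0}X_0R_j$ and $Y_j=H_jR_{j-1}$. Since
$$
 (R_jR_j^*)^{-1}=(R_{j-1}^*)^{-1}(I+Y_j^*Y_j)R_{j-1}^{-1}
 =(R_{j-1}R_{j-1}^*)^{-1}+H_j^*H_j,
$$
we have $R_jR_j^*=S_j^{-1}$. Consequently
$$
 \det S_\ell=e^{2(\iota_1+\dots+\iota_\ell)}\qquad\hbox{and}\qquad
 K_j=\alpha^jL_{j,0}X_0S_j^{-1}H_j^*.
$$
Let $e\in H$ with $|e|=1$. The formula for $K_j$ gives
$G_je=L_{j,0}(e-X_0x_j)$, where $x_0=0$ and
$x_j=x_{j-1}+S_j^{-1}H_j^*(\alpha^jJL_{j,0}e-H_jx_{j-1})$. Equivalently,
$$
 S_jx_j=S_{j-1}x_{j-1}+H_j^*\alpha^jJL_{j,0}e.
$$
Thus $x_\ell$ minimizes $|x|^2+|\Ob(e-X_0x)|^2$ over $x\in\R^d$. Call the minimum
$\zeta^2$, with $\zeta\ge0$.

The operator $Z=[X_0,\ e]\colon\R^m\to H$ satisfies $\|Z\|^2\le5$. Taking a Schur
complement yields
\begin{equation}\label{schur}
 (1+\zeta^2)\det S_\ell=\det(I+Z^*\Ob^*\Ob Z)
 \le\prod_{i=1}^m\big(1+5s_i(\Ob)^2\big)\le6^me^{2\omega_\ell(u)}.
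\end{equation}
The spectral filter converts this bound on the misfit into a bound on the
error. Put $v_j=\alpha^jL_{j,0}(e-X_0x_\ell)$. Then $|v_0|\le1+2\zeta$, and for
$1\le j\le\ell$
$$
 |v_j|\le|Jv_j|+|Ev_j|\le\zeta+\alpha\varepsilon M|v_{j-1}|
 \le\zeta+\tfrac12|v_{j-1}|.
$$
Hence $1+\alpha^\ell|G_\ell e|=1+|v_\ell|\le2+2\zeta\le3(1+\zeta^2)^{1/2}$. We
combine this with (\ref{schur}), take the supremum over $e$, and use the
uniform convergence as $\sigma\to0$. Since $G_\ell$ is bounded and the
$\iota_j$ are uniformly integrable, we obtain
\begin{equation}\label{blockupper}
 \EE\Big[\log\big(1+\alpha^\ell\|G_\ell\|\big)+\sum_{j=1}^\ell\iota_j\Big]
 \le\omega_\ell(u)+m+2
\end{equation}
for all $u\in\At$ and $\|X_0\|\le2$, provided $\sigma$ is small depending on
$\ell$.

For $a=\max(\chi_i,-\log\alpha)$ the space $H^-_a(u)$ has codimension at most
$i-1$. So $s_i(\Ob)$ is at most the norm of $\Ob$ on this space. Since
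$\|JL_j\|\le2M$, Theorem \ref{met} gives
$\limsup\omega_\ell(u)/\ell\le\Theta_m$ almost everywhere. The functions
$\omega_\ell/\ell$ are uniformly bounded, so we can fix $\ell$ with
$$
 \int(\omega_\ell+m+2)\,d\mu\le\ell(\Theta_m+\gamma).
$$
Cut $[0,N]$ into blocks of length $\ell$ and two shorter end pieces, whose
contribution is $O(\ell)$. Because $1+xy\le(1+x)(1+y)$ for $x,y\ge0$, we may
apply (\ref{blockupper}) to each block, conditionally on the past, and add the
results. Averaging over the $\ell$ possible positions of the cuts bounds the
expectation in the lemma by
$$
 \frac1\ell\sum_{n<N}\big(\omega_\ell(U_n)+m+2\big)+O(\ell).
$$
Birkhoff's theorem finishes the proof.
\end{proof}

The lower bound on the information is where the random perturbations act. It
is related to the stability of Lyapunov exponents under noise, proved by
Ledrappier and Young \cite{LY} and, in Hilbert spaces, by Froyland,
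Gonz\'alez-Tokman and Quas \cite{FGQ}. We borrow from that literature the plan
of paying a bounded cost on each of many long blocks. Those theorems do not
apply directly, since the relative size of our perturbation depends on the
state of the filter.

Let $p=\#\{i:\chi_i>-\log\alpha\}$ and $k=\min(p,d)$, so that
$\Theta_{m-1}=\sum_{i\le k}(\chi_i+\log\alpha)$. If $k=0$, the lower bound is
just $\iota_n\ge0$, so assume $k\ge1$. Take $a=-\log\alpha$ in Theorem
\ref{met}. Let $F(u)=H_a^-(u)^\perp$ and let $\Pi_n$ be the orthogonal projection
onto $F(U_n)$. It maps $H_a^+(U_n)$ bijectively onto $F(U_n)$, and the inverse
is the restriction of the projection along $H_a^-(U_n)$. Therefore $L_n^*$ maps
$F(U_n)$ bijectively onto $F(U_{n-1})$, and
\begin{equation}\label{quotient}
 \liminf_{n\to\infty}\frac1n\log s_i(\Pi_nL_{n,0})\ge\chi_i
 \qquad\hbox{for}\qquad i\le p.
\end{equation}
Define
$$
 q_\ell(u)=\min\Big\{\sum_{j=1}^\ell|P_\lambda L_{\ell,j}^*\xi|^2:
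 \xi\in F(U_\ell),\ |\xi|=1\Big\}.
$$
We claim that for almost every $u$,
\begin{equation}\label{qpos}
 q_\ell(u)>0\qquad\hbox{for all large }\ell.
\end{equation}
Indeed, suppose the sum vanishes for a unit vector $\xi\in F(U_\ell)$. Then
$L_{\ell,j}^*\xi=Q_\lambda L_{j+1}^*L_{\ell,j+1}^*\xi$ for $1\le j<\ell$, and
(\ref{resolution}) gives
$s_p(\Pi_\ell L_{\ell,0})\le|L_{\ell,0}^*\xi|\le M(2\alpha)^{1-\ell}$. For large
$\ell$ this contradicts (\ref{quotient}).

For a linear map $B$ with values in $\R^k$, write $\vol B=\det(BB^*)^{1/2}$.

\begin{lemma}\label{block}
Let $\sigma>0$, let $C\colon H\to\R^k$ be onto with the range of $C^*$ in
$F(U_\ell)$, and set
$$
 \Phi=\EE\Big[\log\vol(CX_\ell)+\sum_{j=1}^\ell\iota_j\Big].
$$
Then
\begin{align}
 \Phi&\ge\log\vol C+\tfrac k2\log\big(\sigma^2q_\ell(u)\big)-\kappa_k\ell,
 \label{start}\\
 \Phi&\ge\log\vol(CL_{\ell,0}X_0)+k\ell\log\alpha-\kappa_k\ell.\label{crude}
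\end{align}
Moreover, for each $q>0$ there is $\sigma_1(\ell,q)>0$, independent of $u$, $C$
and $X_0$, such that
\begin{equation}\label{fine}
 \Phi\ge\log\vol(CL_{\ell,0}X_0)+k\ell\log\alpha-(\kappa_k+1)
\end{equation}
whenever $q_\ell(u)\ge q$ and $\sigma\le\sigma_1(\ell,q)$.
\end{lemma}
\begin{proof}
Multiplying $C$ on the left by an invertible matrix adds the same constant to
both sides of each inequality, so we may assume $CC^*=I$. Let
$R_j=T_1\cdots T_j$ as before. The tangent filter satisfies
$$
 X_jR_j^{-1}=\alpha\big(L_jX_{j-1}R_{j-1}^{-1}+\sigma\Xi_jR_{j-1}^{-1}\big).
$$
Hence $CX_\ell=B_\ell R_\ell$, where
$$
 B_j=\alpha^\ell CL_{\ell,0}X_0+\sigma\sum_{i\le j}D_i\Xi_iR_{i-1}^{-1}
 \qquad\hbox{and}\qquad
 D_i=\alpha^{\ell-i+1}CL_{\ell,i}|_{P_\lambda H}.
$$
All singular values of $R_\ell$ are at most one. The product of its $k$
smallest singular values is therefore at least $\det R_\ell$, and
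$$
 \vol(CX_\ell)\ge e^{-(\iota_1+\dots+\iota_\ell)}\vol B_\ell.
$$
Put
$$
 \Gamma_j=\sum_{i=j+1}^\ell D_iD_i^*\qquad\hbox{and}\qquad
 \pi_j=\det(B_jB_j^*+\sigma^2\Gamma_j).
$$
Then $\Phi\ge\frac12\EE\log\pi_\ell$. Since $\Gamma_0\ge q_\ell(u)I$, we also have
\begin{equation}\label{pizero}
 \pi_0\ge\max\big\{(\vol B_0)^2,\ (\sigma^2q_\ell(u))^k\big\}.
\end{equation}
If $\pi_0=0$ there is nothing to prove, so assume $\pi_0>0$.

Given $\Xi_1,\dots,\Xi_{j-1}$, the quantity $\pi_j$ is a nonnegative polynomial
of degree at most $2k$ in $\Xi_j$. By Lemma \ref{detlemma} its conditional mean
is at least $\pi_{j-1}$. Apply Theorem \ref{cw} to each ratio
$\pi_j/\pi_{j-1}$ and use the triangle inequality to get
\begin{equation}\label{ltwo}
 \EE\big(\log^-(\pi_\ell/\pi_0)\big)^2\le\kappa_k^2\ell^2.
\end{equation}
Together with (\ref{pizero}) this proves (\ref{start}) and (\ref{crude}).

To prove (\ref{fine}) we apply Theorem \ref{cw} only once for the whole block.
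Suppose $q_\ell(u)\ge q$ and let $V=(B_0B_0^*+\sigma^2\Gamma_0)^{-1/2}$. Then
$\|VB_0\|\le1$, $\|\sigma V\|\le q^{-1/2}$ and
$$
 \frac{\pi_\ell}{\pi_0}
 =\vol\Big(VB_0+\sigma V\sum_{i\le\ell}D_i\Xi_iR_{i-1}^{-1}\Big)^2.
$$
Let $\pi'$ be the same expression with each $R_{i-1}$ replaced by its
deterministic value at $\sigma=0$. By the bounds on $VB_0$ and $\sigma V$, the
difference $\pi_\ell/\pi_0-\pi'$ tends to zero in probability as $\sigma\to0$,
uniformly in $u$, $C$ and $X_0$. Now $\pi'$ is a polynomial of degree at most
$2k$ in $\Xi_1,\dots,\Xi_\ell$ jointly, and $\ell$ applications of Lemma
\ref{detlemma} show that $\EE\pi'\ge1$. Hence $\EE\log^-\pi'\le\kappa_k$.

Take $t=2\kappa_k^2\ell^2$. The function $\min(\log^-x,t)$ is bounded and
Lipschitz on $[0,\infty)$. By (\ref{ltwo}), for small $\sigma$,
$$
 \EE\log^-(\pi_\ell/\pi_0)
 \le\EE\min\big(\log^-(\pi_\ell/\pi_0),t\big)+\tfrac12\le\kappa_k+1.
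$$
With (\ref{pizero}) this gives (\ref{fine}).
\end{proof}

\begin{lemma}\label{lower}
Given $\gamma>0$, for all small $\sigma>0$ and $\mu$-almost every $u$,
$$
 \liminf_{N\to\infty}\frac1N\inf_{\|X_0\|\le2}\EE\sum_{n=1}^N\iota_n
 \ge\Theta_{m-1}-\gamma.
$$
\end{lemma}
\begin{proof}
By (\ref{qpos}) we can choose first $\ell$ and then $q>0$ such that
\begin{equation}\label{choice}
 \frac{\kappa_k+1}\ell+\kappa_k\,\mu\{q_\ell<q\}<\gamma.
\end{equation}
Let $\sigma\le\sigma_1(\ell,q)$. Fix a typical $u$, and fix $n_*$ with
$q_n(u)>0$ for all $n\ge n_*$. Call $n$ bad if $q_\ell(U_n)<q$. Given a large
$N$, choose $n_0\in[n_*,n_*+\ell)$ so that the progression $n_i=n_0+i\ell$
contains at most the fraction $1/\ell$ of the bad indices below $N$. Let $N'$ be
its last term not exceeding $N$.

Let the rows of $C_{N'}\colon H\to\R^k$ be the first $k$ left singular vectors
of $\Pi_{N'}L_{N',0}$, and put $C_n=C_{N'}L_{N',n}$. Each $C_n$ is onto, and the
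range of $C_n^*$ lies in $F(U_n)$. By (\ref{quotient}),
$$
 \log\vol C_{n_0}\ge\log\vol C_0-kn_0\log M\ge N\sum_{i\le k}\chi_i-o(N).
$$
Apply (\ref{start}) on $[0,n_0]$. On each block $[n_i,n_{i+1}]\subset[n_0,N']$
apply, conditionally on the past, (\ref{crude}) if $n_i$ is bad and (\ref{fine})
otherwise. The terms $\EE\log\vol(C_{n_i}X_{n_i})$ telescope. Since
$\vol(C_{N'}X_{N'})\le2^k$, we find
$$
 \EE\sum_{n=1}^N\iota_n\ge N\sum_{i\le k}(\chi_i+\log\alpha)
 -\frac{\kappa_k+1}\ell N-\kappa_k\#\{n<N:n\hbox{ is bad}\}-o(N),
$$
where $o(N)$ does not depend on $X_0$. The lemma follows from Birkhoff's theorem
and (\ref{choice}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{tangent}]
Apply Lemmas \ref{upper} and \ref{lower} with $\gamma/2$ and subtract. This gives
$$
 \limsup_{N\to\infty}\frac{g_N(u)}N
 \le\Theta_m-\Theta_{m-1}-\log\alpha+\gamma
 =\max(\chi_m,-\log\alpha)+\gamma,
$$
as claimed.
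\end{proof}

\section{Nonlinear Ensemble Dynamics}\label{nonlinear}
We return to the filter of Definition \ref{algorithm}. Theorem \ref{tangent}
describes it only while the error is small, and only on average. The filter may
therefore lose the solution, and we have to show that it finds it again.

Assume $r\le1/(2m)$ and $0<\sigma\le1$. Let $\F_n$ be generated by
$\Xi_1,\dots,\Xi_n$ and the entire sequence $(\eta_j)$. Write
$$
 e_n=\bar u_n-U_n,\qquad w_n=3M+2|\eta_n|,\qquad
 \tilde L_n=\int_0^1D\Psi(U_{n-1}+te_{n-1})\,dt,
$$
and $\tilde G_{n,j}=(I-K_nJ)\tilde L_n\cdots(I-K_{j+1}J)\tilde L_{j+1}$.

\begin{proposition}\label{bounded}
For every $n$ we have $|\bar u_n|\le R$ and $\|X_n\|\le2$. Moreover, for $j<n$,
\begin{equation}\label{duhamel}
 \|\tilde G_{n,j}\|\le(3M)^{n-j}\qquad\hbox{and}\qquad
 |e_n-\tilde G_{n,j}e_j|\le r\sum_{i=j+1}^n(3M)^{n-i}w_i.
\end{equation}
\end{proposition}
\begin{proof}
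Suppose the first two bounds hold at step $n-1$. The members are then within
$2r\sqrt d\le1$ of their mean. Taylor's formula and Proposition \ref{smooth} give
\begin{equation}\label{taylor}
 \big\|A\big(W_n-D\Psi(\bar u_{n-1})X_{n-1}\big)\big\|\le2Mmr
 \qquad\hbox{and}\qquad
 \big|A\big(\hat u_n-\Psi(\bar u_{n-1})\big)\big|\le Mr.
\end{equation}
In particular $\|AW_n\|\le3M$, so Lemma \ref{step} applies and $\|X_n\|\le2$.
Since $|A\hat u_n|\le M$, it follows from (\ref{gain}) and (\ref{dissip}) that
$$
 |\bar u_n|\le|(I-K_nJ)\hat u_n|+2|y_n|
 \le|\hat u_n|+\varepsilon M+\tfrac3{16}+2\rho
 \le e^{-\nu\delta}R+3\rho+2=R.
$$
Finally, $e_n=(I-K_nJ)(\hat u_n-U_n)+K_n(y_n-JU_n)$ and
$\Psi(\bar u_{n-1})-U_n=\tilde L_ne_{n-1}$. Thus (\ref{data}), (\ref{gain}) and
(\ref{taylor}) give (\ref{duhamel}) for $j=n-1$. The general case follows by
iteration.
\end{proof}

In particular $|e_n|\le2R$. The next lemma says that, with positive
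probability, one member points along the observed error. The filter then
contracts the error in the same way as the direct insertion of \cite{COT}.

\begin{lemma}\label{recover}
There is $p_0>0$, independent of $n$ and $r$, such that
$$
 \PP\big(|e_n|\le\tfrac12|e_{n-1}|+rw_n\ \big|\ \F_{n-1}\big)\ge p_0.
$$
\end{lemma}
\begin{proof}
The vector $v=\tilde L_ne_{n-1}$ is $\F_{n-1}$-measurable, with
$|Av|\le M|e_{n-1}|$ and $|Jv|\le2M|e_{n-1}|$. In view of (\ref{gain}) and
(\ref{duhamel}), it suffices to have
$|(I+Y_nY_n^*)^{-1}Jv|\le|Jv|/(8M)$. We may assume $Jv\ne0$.

By Proposition \ref{Ebound}, the restriction of $J$ to $P_\lambda H$ and its
inverse have norm at most two. So there is $z\in P_\lambda H$ with $|z|\le2$ and
$Jz=Jv/|Jv|$. Fix a unit vector $c\in\R^d$ and let $t=72\alpha M^2$. The event
$|\alpha\sigma\Xi_nc-tz|\le1$ has conditional probability at least some $p_0>0$,
uniformly in $|z|\le2$. On this event $|Y_nc-tJz|\le6\alpha M+2\le8\alpha M$.
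Since $\|(I+Y_nY_n^*)^{-1}Y_n\|\le1$, we conclude that
$|(I+Y_nY_n^*)^{-1}Jz|\le(1+8\alpha M)/t\le1/(8M)$.
\end{proof}

For a block length $N$, put
$$
 \Lambda_n=\alpha^{-N}+\|\tilde G_{n+N,n}\|\qquad\hbox{and}\qquad
 b_n=(3M)^N\sum_{i=1}^Nw_{n+i}.
$$
Note that $b_n\ge1$ is $\F_0$-measurable. With $\ell_0=\log(6\alpha M)$,
Proposition \ref{bounded} gives
\begin{equation}\label{blockerror}
 |e_{n+N}|\le\Lambda_n|e_n|+rb_n\qquad\hbox{and}\qquad
 |\log\Lambda_n|\le\ell_0N.
\end{equation}

\begin{lemma}\label{compare}
For every $N$ there is $\varepsilon_0>0$, independent of $n$, $r$ and $U_0$, such
that
$$
 \EE(\log\Lambda_n\,|\,\F_n)\le g_N(U_n)+1
 \qquad\hbox{on the event}\qquad|e_n|+rb_n\le\varepsilon_0.
$$
\end{lemma}
\begin{proof}
On this event $r\le\varepsilon_0$ and $|e_j|\le(3M)^N\varepsilon_0$ for
$n\le j\le n+N$. By Proposition \ref{smooth} and (\ref{taylor}), both
$\tilde L_j-L_j$ and $W_j-L_jX_{j-1}$ are $O(\varepsilon_0)$ as operators into
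$\DA$ for $n<j\le n+N$.

Run the tangent filter from $(U_n,X_n)$ with the same matrices
$\Xi_{n+1},\dots,\Xi_{n+N}$, and let $G_N$ be its error propagator. If these
matrices have norm at most $t$, the Lipschitz property of the analysis step gives
$\|\tilde G_{n+N,n}-G_N\|\le{\rm const}(N,t)\,\varepsilon_0$. In every case
$\log\Lambda_n$ and $\log(\alpha^{-N}+\|G_N\|)$ lie in $[-\ell_0N,\ell_0N]$.
Choosing first $t$ large and then $\varepsilon_0$ small makes their conditional
means differ by at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\chi_m<0$, the number $a=-\frac13\max(\chi_m,-\log\alpha)$ is positive.
Take $\sigma_0$ from Theorem \ref{tangent} with $\gamma=a$, and fix
$\sigma\in(0,\sigma_0]$. Then $\limsup g_N/N\le-2a$ almost everywhere.

Now let $\gamma>0$ be rational. Choose $N$ such that
$$
 \G=\{u\in\At:g_N(u)+1\le-aN\}
$$
has measure at least $1-\gamma$, and take $\varepsilon_0$ from Lemma
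\ref{compare}. Put $\theta=a/(2a+2\ell_0)$ and
$$
 \G'=\big\{u\in\At:\#\{0\le i<j:\Psi^{iN}(u)\notin\G\}\le\theta j
 \hbox{ for all }j\ge1\big\}.
$$
The maximal ergodic inequality for $\Psi^N$ gives $\mu(\G')\ge1-\gamma/\theta$.
By Birkhoff's theorem, for almost every $U_0$ and every rational $\gamma$ the
orbit visits $\G$ and $\G'$ with frequencies $\mu(\G)$ and $\mu(\G')$. Fix such
a $U_0$. None of these choices depends on $r$. For a sequence $x_n$ write
$\langle x_n\rangle=\limsup_{n\to\infty}n^{-1}\sum_{j=1}^nx_j$.

\smallskip
{\it Step 1. The solution is rarely lost.} Call the time $n$ lost if
$|e_n|>\varepsilon_0/2$. We claim that
\begin{equation}\label{lost}
 \limsup_{r\to0}\big\langle\PP(n\hbox{ is lost})\big\rangle\le\gamma/\theta.
\end{equation}

For a given time $n'$, the variables
$Z_i=\log\Lambda_{n'+iN}-\EE(\log\Lambda_{n'+iN}\,|\,\F_{n'+iN})$ are martingale
differences bounded by $2\ell_0N$. By Azuma's inequality and a union bound there
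is $\tau>0$, independent of $n'$ and $r$, such that
\begin{equation}\label{azuma}
 \sum_{i<j}Z_i\le\tau+\tfrac12aNj\qquad\hbox{for all}\qquad j\ge1
\end{equation}
holds with probability at least $1/2$ given $\F_{n'}$. Choose an integer
$t_0\ge1$ with
$$
 (3M)^Ne^\tau2^{1-t_0}R\le\varepsilon_0/4.
$$
Let $D>t_0$ be an integer and $n'=n+t_0$. Consider the $\F_0$-measurable event
$$
 \mathcal E_n=\Big\{U_{n'}\in\G'\ \hbox{ and }\
 \sum_{i=1}^{D+N}w_{n+i}\le r^{-1/2}\Big\}.
$$
Given $\F_n$, with probability at least $p_1=p_0^{t_0}/2$ the event in Lemma
\ref{recover} occurs at each of the steps $n+1,\dots,n'$ and (\ref{azuma}) holds.
Suppose this happens and $\mathcal E_n$ holds. We show that no time in
$[n',n+D]$ is lost, provided $r$ is small depending on $D$.

First, $|e_{n'}|\le2^{1-t_0}R+r^{1/2}$, and $rb_t\le(3M)^Nr^{1/2}\le\varepsilon_0/2$
for $n'\le t\le n+D$. Suppose that
\begin{equation}\label{product}
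 \prod_{i<j}\Lambda_{n'+iN}\le e^\tau
\end{equation}
for all $j\le j_0$, where $n'+j_0N\le n+D$. This is true for $j_0=0$. By
(\ref{duhamel}), every $t\le n+D$ in $[n',n'+(j_0+1)N]$ satisfies
$$
 |e_t|\le(3M)^Ne^\tau|e_{n'}|+(3M)^Dr^{1/2}\le\varepsilon_0/2.
$$
Thus Lemma \ref{compare} applies at the times $n'+iN$ with $i\le j_0$. Since
$U_{n'}\in\G'$,
$$
 \sum_{i\le j_0}\EE(\log\Lambda_{n'+iN}\,|\,\F_{n'+iN})
 \le\big(-a+(a+\ell_0)\theta\big)N(j_0+1)=-\tfrac12aN(j_0+1).
$$
With (\ref{azuma}) this gives (\ref{product}) for $j=j_0+1$. By induction, no time
in $[n',n+D]$ is lost.

Call $n$ final if it is lost and no time in $[n+t_0,n+D]$ is lost. We have shown
that
$$
 \PP(n\hbox{ is final})\ge p_1\,\PP\big(\{n\hbox{ is lost}\}\cap\mathcal E_n\big).
$$
Two final times differ by less than $t_0$ or by more than $D$. Hence any $D$
consecutive times include at most $t_0$ final ones, and
$$
 \big\langle\PP(n\hbox{ is lost})\big\rangle
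 \le\frac{t_0}{p_1D}+\big\langle\PP(\mathcal E_n^c)\big\rangle.
$$
By Markov's inequality the upper limit of the last term as $r\to0$ is at most
$\gamma/\theta$. Since $t_0$ and $p_1$ do not depend on $D$, letting $r\to0$ and
then $D\to\infty$ proves (\ref{lost}).

\smallskip
{\it Step 2. The error descends to the level of the noise.} Let $\mathcal B_n$ be
the event that $U_n\notin\G$ or $|e_n|+rb_n>\varepsilon_0$. By (\ref{lost}) and
Markov's inequality,
\begin{equation}\label{badfreq}
 \limsup_{r\to0}\big\langle\PP(\mathcal B_n)\big\rangle\le\gamma+\gamma/\theta.
\end{equation}
Put $z_n=\log^+(|e_n|/r)$. From (\ref{blockerror}) and $b_n\ge1$ we obtain
$z_{n+N}\le z_n+\Delta_n$, where
$$
 \Delta_n=\log(\Lambda_n+b_ne^{-z_n})\le\log\Lambda_n+\alpha^Nb_ne^{-z_n}.
$$
For $D>0$ let $\varphi$ vanish on $(-\infty,0]$ and satisfy
$\varphi'(z)=\min(z/D,1)$ for $z\ge0$. Then $\varphi$ is nondecreasing,
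$\varphi'$ has Lipschitz constant $1/D$, and $\varphi'(z)e^{-z}\le1/D$. Therefore
$$
 \varphi(z_{n+N})-\varphi(z_n)
 \le\varphi'(z_n)\log\Lambda_n+\frac{\alpha^Nb_n+\Delta_n^2}D.
$$
Since $|\Delta_n|\le\ell_0N+\log(2b_n)$, the mean of the last numerator is bounded
by a constant $C_*$ independent of $n$, $r$ and $D$. Conditioning on $\F_n$ and
using Lemma \ref{compare}, we find
$$
 \EE\varphi(z_{n+N})-\EE\varphi(z_n)
 \le-aN\,\EE\varphi'(z_n)+(a+\ell_0)N\,\PP(\mathcal B_n)+C_*/D.
$$
For fixed $r$ the $z_n$ are uniformly bounded, so the time averages of the left
side tend to zero. Also $\varphi'(z_n)=1$ when $|e_n|>e^Dr$. By (\ref{badfreq}),
$$
 \limsup_{r\to0}\big\langle\PP(|e_n|>e^Dr)\big\rangle
 \le\frac{a+\ell_0}a\Big(\gamma+\frac\gamma\theta\Big)+\frac{C_*}{aND}.
$$
Let $D\to\infty$ and then $\gamma\to0$, noting that $a$, $\ell_0$ and $\theta$ do
not depend on $\gamma$. Since $|u_n^i-U_n|\le|e_n|+2r\sqrt d$, this proves
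(\ref{accuracy}).
\end{proof}

\section{Conclusions}
An ensemble of the size (\ref{rule}) is enough to follow a two-dimensional
Navier--Stokes flow to the accuracy of the data. The two resources of the filter
are governed by separate conditions. The resolution has to satisfy
(\ref{resolution}), which involves neither $m$ nor $\mu$. The ensemble has to
satisfy $\chi_m<0$, which involves neither $h$ nor $\lambda$. The equations enter
only through (\ref{dissip}), Proposition \ref{smooth} and Theorem \ref{met}.
Taking $A=J=P_\lambda=I$ and $\varepsilon=0$, the same proof covers the fully
observed Lorenz~96 model, a standard numerical test of (\ref{rule}).

The reason that one does not expect smaller ensembles to work is the familiar
linear one. When $\sigma=0$, the proof of Lemma \ref{upper} shows that
$G_N-L_{N,0}$ has rank at most $m-1$. Hence $\|G_N\|\ge s_m(L_{N,0})$, and the
tangent filter is not exponentially stable if $\chi_m\ge0$. We have not proved a
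converse of Theorem \ref{main} for the nonlinear filter with $\sigma>0$.

Our proof gives no explicit value for $\sigma_0$ and no rate for the limit
$\beta\to\infty$ in (\ref{accuracy}), because it uses no rate in the ergodic
theorems. In particular, we have shown that the time-averaged mean square error
tends to zero with $r$, but not that it is $O(r^2)$. The recovery probability in
Lemma \ref{recover} is also very small, so the theorem describes long-time
behavior and gives no useful bound on the spin-up time.

\appendix
\section{Estimates for the Solution Map}\label{app}
Proposition \ref{smooth} follows from the analyticity method of Foias and Temam,
as presented in Chapter 12 of \cite{CF}. We recall the argument because we need
the derivatives of $\Psi$ with values in $\DA$.

\begin{proof}[Proof of Proposition \ref{smooth}]
All estimates are made for Galerkin approximations and are uniform in their
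order. Let $u$ be a real solution of (\ref{nse}) with initial value in a fixed
ball of $H$. The energy inequality bounds $|u|$ on $[0,\delta]$ and
$\int_0^\delta|A^{1/2}u|^2\,dt$. Let $u+v$ solve the complexified equations with a
complex initial perturbation $v_0$. Ladyzhenskaya's inequality gives
$$
 \frac d{dt}|v|^2+\nu|A^{1/2}v|^2
 \le\frac c\nu|A^{1/2}u|^2|v|^2+c|v|\,|A^{1/2}v|^2.
$$
By Gronwall's lemma and continuity there is $r_*>0$ such that, for
$|v_0|<r_*$, we have $c|v|\le\nu/2$ on $[0,\delta]$ and a uniform bound on
$\int_0^\delta|A^{1/2}v|^2\,dt$. The complex solution $w=u+v$ also satisfies
$$
 \frac d{dt}|A^{1/2}w|^2\le\frac c\nu|f|^2+\frac c{\nu^3}|w|^2|A^{1/2}w|^4.
$$
The uniform Gronwall lemma then bounds $|A^{1/2}w|$ on $[\delta/2,\delta]$.

The local estimates in complex time in \cite{CF} do not require real initial
data. Started shortly before time $\delta$, they extend $w$ holomorphically to a
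disc of fixed radius about $\delta$, with $|A^{1/2}w|$ bounded there. Cauchy's
formula bounds $dw/dt$ at time $\delta$. The equation, together with
$|B(w,w)|\le c|w|^{1/2}|A^{1/2}w|\,|Aw|^{1/2}$, then bounds $|Aw(\delta)|$.

The Galerkin solutions depend holomorphically on $v_0$. In the limit,
$v_0\mapsto\Psi(u(0)+v_0)$ is therefore a bounded holomorphic map from the complex
ball $|v_0|<r_*$ into the complexification of $\DA$. The radius and the bound are
uniform over the ball of initial values, so Cauchy's estimates give the stated
bounds on the first two derivatives.
\end{proof}

\end{document}
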